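# A short proof of the quantum mirror theorem for log Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousseau proved that higher-genus log Gromov–Witten invariants of a Looijenga pair define a deformation quantization of its Gross–Hacking–Keel mirror, algebraic in $q=e^{\mathbf i\hbar}$. We give a much shorter proof from the same enumerative input. Theta functions are defined as a dual basis, and their description by broken lines follows from a one-step recursion. Algebraicity in $q$ follows by comparing coefficients. We also determine the largest base over which the construction extends.

## 1. Introduction

Gross, Hacking and Keel [GHK] attach an affine Poisson family to every Looijenga pair. Bousseau [B1, Theorems 1.1 and 2.7–2.9] quantized it using curves of all genera. To our knowledge his is the only proof of this theorem; later work such as [KSU] takes the algebra from [B1].

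His proof starts from the *quantum tropical vertex* [B2], an identity between automorphisms of a quantum torus. It passes from that identity to the algebra by three main steps.

1. Noncommutative charts are glued using Ore localization, and flatness is proved by an $S_2$ argument.
2. Consistency of broken lines is reduced, through several changes of monoid and completion, to a quantum version of the lemma of Carl, Pumperla and Siebert [CPS] (see also [M]).
3. Algebraicity in $q$ is deduced from Kontsevich and Soibelman's integrality theory [KS2]. Davison and Mandel [DM] later proved stronger positivity results, also by Donaldson–Thomas theory.

**What is new.** We start from the same identity and need none of these steps. Steps 1 and 2 are replaced by Lemma 3 and a grading argument. Step 3 is replaced by Lemma 2(b); in [B1, §5.5] it is remarked that no elementary argument was known. We also compute the ideal $J^\hbar_{\min}$ of [B1] and show that it equals its classical counterpart, answering a question in [B1, §5.4].

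**What is quoted.** As in [B1], we quote the quantum tropical vertex (Theorem Q below) and do not reprove it. It makes no assertion about theta functions, associativity or finiteness. We also use the existence of toric models [GHK, Proposition 1.3] and the foundations of log Gromov–Witten theory: tropicalization [GS], deformation invariance [MR, Appendix A], and invariance under corner blow-ups [AW]. From [B1] we take only definitions.

**Borrowed ideas.** Moving from the tropicalization to a flat plane comes from [GHK, §3]; see also [A]. Lemma 1 is a form of Bousseau's cycle argument [B2]. The induction in Lemma 2 follows the algorithm of [KS1]. The functionals $c_p$ in Lemma 3 are implicit in [GHK, §2.4], where they are used after consistency is known; we reverse that order. The finiteness argument in §5.2 adapts [GHK, §6.1].

## 2. The theorem

Fix an algebraically closed field $\Bbbk$ of characteristic zero and $\mathbf i=\sqrt{-1}\in\Bbbk$. Embed $K=\mathbb Z[q^{\pm1/2}]$ in $\Bbbk[[\hbar]]$ by $q^{1/2}=e^{\mathbf i\hbar/2}$.

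### Quantum tori

A rank-two lattice with a unimodular skew form has a quantum torus, with product
$$z^mz^{m'}=q^{\langle m,m'\rangle/2}z^{m+m'}.$$
We write $z^m*z^{m'}=z^{m+m'}$ for the commutative product. For a primitive vector $v$, a function $h=h(z^v)$ and $k\ge0$, put
$$h^{[k]}=\prod_{j=1}^{k}h\big(q^{\,j-(k+1)/2}z^v\big).$$
If $h$ is invertible, put $h^{[-k]}=1/h^{[k]}$ and
$$\Phi_{v,h}(z^m)=z^m*h^{[\langle m,v\rangle]}.$$
This is an algebra automorphism, with inverse $\Phi_{v,1/h}$. Indeed, let $x=z^v$ and $y=z^{m_0}$ with $\langle m_0,v\rangle=1$. Then $\Phi_{v,h}$ is the substitution $x\mapsto x$, $y\mapsto y\,h(q^{-1/2}x)$, which respects $yx=qxy$.

### Walls

A Looijenga pair $(Y,D)$ is a smooth projective complex surface with a singular nodal anticanonical cycle $D=D_1+\dots+D_r$. It is *positive* if some $W=\sum b_iD_i$ with all $b_i\in\mathbb Z_{>0}$ satisfies $W\cdot D_i>0$ for all $i$.

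The tropicalization $B$ is a cycle of cones with lattice bases $v_i,v_{i+1}$, where $\langle v_i,v_{i+1}\rangle=1$. Adjacent lattices are identified across the ray through $v_i$ by
$$v_{i-1}+D_i^2\,v_i+v_{i+1}=0. \tag{1}$$
(If $r=1$, read $D^2-2$ for $D_i^2$.) A corner blow-up merely subdivides a cone of $B$ [GHK, §1.2].

Let $w:B(\mathbb Z)\to\mathbb Z^r$ be linear on each cone and send $v_i$ to the $i$-th basis vector. For $\beta\in H_2(Y,\mathbb Z)$ put $w(\beta)=(\beta\cdot D_i)_i$.

Let $v\in B(\mathbb Z)$ be primitive, $\ell\geq1$, and $w(\beta)=w(\ell v)$. Let $N_{g,\beta}(\ell v)$ be the integral of $(-1)^g\lambda_g$ over the virtual class of genus-$g$ stable log maps of class $\beta$ with one marking, of contact order $\ell v$. It vanishes unless $\beta$ is effective. With central variables $t^\beta$, define
$$f_v=\exp\Big(\sum_{\ell,\beta,g}2\sin(\ell\hbar/2)\,N_{g,\beta}(\ell v)\,\hbar^{2g-1}\,t^\beta z^{-\ell v}\Big),\qquad G_v=t^{D_v}f_v. \tag{2}$$
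Here $D_v=D_i$ if $v=v_i$, and $D_v=0$ otherwise.

### Broken lines

Let $Q\in B$ have irrational slope, and let $0\ne p\in B(\mathbb Z)$. A *broken line* of charge $p$ is a piecewise straight path in $B\setminus\{0\}$ from infinity to $Q$, subject to the following rules.

- Each segment carries a monomial $\mu=c\,t^\beta z^m$ and has velocity $-m$.
- The first segment lies in a cone containing $p$ and carries $z^p$.
- On crossing the ray through $v$, the monomial $\mu$ is replaced by a term of $\mu*G_v^{[\,|\langle m,v\rangle|\,]}$. It changes only finitely often.

Let $L_Q(p)$ be the sum of the final monomials, and put $L_Q(0)=1$. Each change of monomial adds a nonzero effective class. A class has finitely many effective decompositions, and $w$ has finite fibres on $B(\mathbb Z)$. So finitely many lines contribute to each $t^\beta$.

Define $C_{p_1p_2}^p=\sum_\beta C_{p_1p_2}^p(\beta)\,t^\beta$ by
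$$C_{p_1p_2}^p(\beta)=[t^\beta z^p]\;L_Q(p_1)L_Q(p_2),\qquad Q\text{ sufficiently close to }p, \tag{3}$$
where brackets extract a coefficient. Independence of $Q$ will follow from the proof.

These are the structure constants of [B1, §3.8] for the canonical diagram of [B1, §4.2]. The wall function there is $f_v(q^{1/2}z^v)$, and $t^{D_v}$ records the kinks of the piecewise linear function used there.

### Statement

Let $\sigma_P\subset H_2(Y,\mathbb R)$ be a strictly convex rational polyhedral cone containing the effective classes, and let $P$ be its monoid of integral points. Let $R=\Bbbk[P]$, with maximal monomial ideal $\mathfrak m$, and write $R_I=R/I$. Put
$$J=0\ \text{ if $(Y,D)$ is positive},\qquad J=\sqrt{(t^{D})}\ \text{ otherwise}.$$

**Theorem.** *Let $I\subset R$ be a monomial ideal with $\sqrt I\supset J$, for instance one with $\sqrt I=\mathfrak m$.*

**(a)** *All $C_{p_1p_2}^p(\beta)$ lie in $\mathbb Z[q^{\pm1/2}]$. The sums $\vartheta_{p_1}\vartheta_{p_2}=\sum_pC_{p_1p_2}^p\vartheta_p$ are finite modulo $I$. They make*
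$$A_I^q=\bigoplus_{p\in B(\mathbb Z)}R_I[q^{\pm1/2}]\,\vartheta_p$$
*a finitely generated associative algebra with unit $\vartheta_0$. It is graded by $\deg(t^\beta\vartheta_p)=w(\beta)+w(p)$, that is, it is equivariant for $T^D=\mathbb G_m^r$.*

**(b)** *The free $R_I[[\hbar]]$-algebra $A_I^\hbar=\bigoplus_pR_I[[\hbar]]\vartheta_p$ obtained by base change is a deformation quantization of the Gross–Hacking–Keel algebra $A_I$. That is, $A_I^\hbar/\hbar=A_I$ and $[a,b]\equiv\mathbf i\hbar\{a,b\}\pmod{\hbar^2}$.*

**(c)** *$J$ is the smallest radical monomial ideal with the following property: whenever $\sqrt I$ contains it, $\bigoplus_pR_I[[\hbar]]\vartheta_p$ has an algebra structure compatible with all the $A^\hbar_{I+\mathfrak m^k}$. The same holds with $\hbar=0$.*

A face of $\sigma_P$ contains $D$ exactly when it contains every $D_i$. So $V(J)$ contains the strata of all faces that omit some $D_i$, and the theorem contains [B1, Theorems 2.7–2.9]. If quantizations are required to be $\hbar$-adically complete, complete $A_I^\hbar$. This preserves flatness and the two properties in (b).

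## 3. The walls of a standard pair

In §§3–4 the pair $(Y,D)$ is *standard*. This means that $\pi:Y\to\bar Y$ is the blow-up of a smooth projective toric surface at very general points $x_1,\dots,x_n$ of its boundary $\bar D$, and that $D$ is the strict transform of $\bar D$.

Then $r\ge3$, so $w$ is injective on $B(\mathbb Z)$. We identify $B$, cone by cone, with the plane $M_{\mathbb R}$ containing the fan of $\bar Y$. Let $E_j$ be the exceptional curve over $x_j$, and let $e_j\in M$ be the ray generator of the divisor containing $x_j$. Put $a(\beta)=(\beta\cdot E_j)_j$. We need two facts.

**(S)** *A class $\beta$ is determined by $w(\beta)$ and $a(\beta)$. If $w(\beta)=w(p)$, then $p=-\sum_j a_j(\beta)e_j$.*

The first claim holds because the $D_i$ and $E_j$ generate $\operatorname{Pic}Y$. The second is the toric relation $\sum_i(\pi_*\beta\cdot\bar D_i)v_i=0$.

**(G)** *Restriction $\operatorname{Pic}Y\to\operatorname{Pic}D$ is injective. In particular, every curve meets $D$.*

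The class $\pi^*\mathcal L-\sum a_jE_j$ restricts to $\mathcal L|_{\bar D}(-\sum a_jx_j)$. If $a_j\ne0$, this bundle varies nontrivially with $x_j$. If all $a_j$ vanish and the bundle is trivial, then $\mathcal L\cdot\bar D_i=0$ for all $i$, so $\mathcal L=0$. Thus (G) excludes only countably many proper closed conditions on the $x_j$.

Define $f_v^{\rm out}$ by (2), keeping only classes with $a(\beta)\in\mathbb N^n$. Let $\operatorname{sp}$ be the specialization $t^\beta\mapsto u^{a(\beta)}=\prod_j u_j^{\beta\cdot E_j}$.

**Theorem Q** (quantum tropical vertex, [B2, §3.1]). *Attach to each primitive $v\in M$ the function*
$$\bar h_v=\operatorname{sp}(f_v^{\rm out})\prod_{j:\,e_j=v}(1+u_jz^v).$$
*The composite of the $\Phi_{v,\bar h_v}$, taken once anticlockwise around the origin, is the identity modulo every power of $(u_1,\dots,u_n)$.*

This holds for any distinct smooth boundary points $x_j$. To match the notation of [B2], take $m_j=-e_j$, write out conjugation by the exponentials of the Hamiltonians, and replace $z^m$ by $z^{-m}$.

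**Lemma 1.** $\displaystyle f_v=f_v^{\rm out}\prod_{j:\,e_j=v}(1+t^{E_j}z^{-v})$.

*Proof. Step 1.* Let $\varphi:C\to Y$ be a one-marked stable log map as above, whose dual graph $\Gamma$ is a tree. We show that $\varphi(C)$ meets $D$ in a single point.

Consider a tropicalization $\psi:\Gamma\to B$ [GS, §1.4]. It maps each edge, and the leg of the marking, affinely into a cone. The set $\varphi^{-1}(D)$ consists of the components, nodes and marking on whose vertices, edges and leg $\psi$ is not identically zero. At a vertex $V$, the outgoing slopes of $w\circ\psi$ add up to $w(\varphi_*[C_V])$.

If $\psi(V)\ne0$, then $C_V$ is contracted or covers some $D_i$. In either case the outgoing vectors at $V$ add up to zero in the affine structure (1).

Orient $\Gamma$ towards the leg. By induction from the leaves, $\psi$ is constant or moves radially outwards along each edge and along the leg. This is automatic for an edge starting at $0$, and follows from balancing otherwise.

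No component can therefore cover $D_i$, since the coordinate $w_{i+1}\circ\psi$ would then have nonzero slope at a vertex on the ray through $v_i$. So all components mapping into $D$ are contracted. Since $\psi$ never returns to $0$, every point of $\varphi^{-1}(D)$ is joined to the marking through such components. This proves the claim.

*Step 2.* Suppose that $N_{g,\beta}(\ell v)\ne0$ and $\beta\cdot E_j<0$. The class $\lambda_g$ vanishes on families of curves with a non-separating node: after a finite cover, the residue at that node gives a trivial quotient of the Hodge bundle. So some map $\varphi$ of class $\beta$ has a tree as dual graph.

Its image contains $E_j$, and so meets $D$ only at $x_j$. For each irreducible curve $Z$ in the image, $Z-(Z\cdot D)E_j$ restricts trivially to $D$. By (G), $\beta$ is a multiple of $E_j$.

*Step 3.* The multiples of $E_j$ contribute the factor $1+t^{E_j}z^{-e_j}$. This known multiple cover formula is also a case of Theorem Q, as follows.

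After corner blow-ups, $-e_j$ spans a ray of the fan. Then $\bar Y$ is ruled, with sections corresponding to $\pm e_j$. Let $E_j'$ be the strict transform of the fibre through $x_j$. Contracting $E_j'$ instead of $E_j$ gives another toric model. In this model $a(\ell E_j)$ is $\ell$ times the $j$-th basis vector.

Apply Theorem Q to this model with $u_k=0$ for $k\neq j$. Two opposite rays remain, so their functions are equal. One function records the multiples of $E_j$, and the other is $1+u_jz^{-e_j}$. ∎

### Broken lines in the plane

Let $n_v=\#\{j:e_j=v\}$, and define $\bar D_v$ in the same way as $D_v$. Since $\pi^*\bar D_v=D_v+\sum_{e_j=v}E_j$, Lemma 1 gives
$$h_v:=z^{n_vv}G_v=t^{\pi^*\bar D_v}\,f_v^{\rm out}\prod_{j:\,e_j=v}(1+t^{-E_j}z^v). \tag{4}$$
Thus $\operatorname{sp}(h_v)=\bar h_v$, and only classes with $a(\beta)\in\mathbb N^n$ occur in $h_v$.

Call $\sum_j a_j(\beta)$ the *order* of $t^\beta$. Modulo terms of order $\ge d$, each $h_v$ is an invertible Laurent polynomial, and by (S) all but finitely many equal $1$. Write $\Phi_v=\Phi_{v,h_v}$.

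For $v=v_i$ we have $D_i^2=\bar D_i^2-n_v$. So, in the coordinates of $M$, anticlockwise transport across this ray by (1) is $m\mapsto m+n_v\langle m,v\rangle v$. This is exactly the effect of the factor $z^{n_vv}$ in (4). Also, a segment of velocity $-m$ crosses anticlockwise exactly when $\langle m,v\rangle>0$. Read in $M_{\mathbb R}$, the rule for broken lines is therefore:

> On crossing the ray through $v$, replace $\mu$ by a term of $\Phi_v(\mu)$ if the crossing is anticlockwise, and by a term of $\Phi_v^{-1}(\mu)$ otherwise.

On a cone $\sigma$, give $t^\beta z^m$ the degree $w(\beta)+w_\sigma(m)$, where $w_\sigma$ is the linear extension of $w|_\sigma$. *Crossing a ray preserves degree.* Indeed, $f_v$ has degree zero. By (1), the remaining part of the crossing at $v_i$ fixes $z^{v_i}$ and sends $z^{v_{i-1}}$ to $t^{D_i}z^{-v_{i+1}-D_i^2v_i}$. This preserves degree because
$$w(D_i)=w(v_{i-1})+D_i^2\,w(v_i)+w(v_{i+1}). \tag{5}$$
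Hence $L_Q(p)$ is homogeneous of degree $w(p)$, and
$$C_{p_1p_2}^p(\beta)\ne0\ \Longrightarrow\ \beta\text{ is effective or zero, and }\ w(\beta)+w(p)=w(p_1)+w(p_2). \tag{6}$$

**Lemma 2.** (a) *The anticlockwise composite $\Theta$ of the $\Phi_v$ around the origin is the identity to every order.*

(b) *Every $h_v$ has coefficients in $K=\mathbb Z[q^{\pm1/2}]$.*

*Proof.* (a) The element $\Theta(z^m)-z^m$ is homogeneous, and $\operatorname{sp}$ kills it by Theorem Q. By (S), $\operatorname{sp}$ is injective on elements of a fixed degree.

(b) By (S) it suffices to treat $\operatorname{sp}(f_v^{\rm out})$, whose order-zero part is $1$. Assume the claim in orders below $d$, and work modulo order $d+1$. Let $\sum_{\ell\ge1}\varepsilon_{v,\ell}z^{-\ell v}$ be the order-$d$ part of $\operatorname{sp}(f_v^{\rm out})$.

Let $\Theta_0$ be the composite in Theorem Q formed after deleting these parts. It has coefficients in $K$, since the remaining functions and their inverses do. The deleted terms enter linearly, so Theorem Q reads
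$$z^m=\Theta_0(z^m)+\sum_{v,\ell}\frac{\sin(\langle m,v\rangle\ell\hbar/2)}{\sin(\ell\hbar/2)}\;\varepsilon_{v,\ell}\,z^{m-\ell v}.$$
The vectors $\ell v$ are pairwise distinct. Given $v$, choose $m$ with $\langle m,v\rangle=1$. Then $\varepsilon_{v,\ell}=-[z^{m-\ell v}]\,\Theta_0(z^m)$, which has coefficients in $K$. ∎

## 4. Theta functions as a dual basis

Fix $d\ge1$. Let $S$ be the ring $K[t^\beta:a(\beta)\in\mathbb N^n]$ modulo terms of order $\ge d$. Let $\mathfrak a\subset S$ be the nilpotent ideal of terms of positive order, and let $T$ be the quantum torus of $M$ over $S$. By (4), each $h_v$ is congruent modulo $\mathfrak a$ to a unit of $S$.

The *walls* are the rays of the fan together with the finitely many other rays where $h_v\ne1$. They cut the plane into convex *chambers*.

Let $\mathcal A$ be the algebra of families $F=(F_U)$, with one element $F_U\in T$ for each chamber $U$, such that crossing a wall anticlockwise applies $\Phi_v$. By Lemma 2(a), $F\mapsto F_U$ is an isomorphism $\mathcal A\to T$ for every $U$.

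For $p\in M$ define
$$c_p(F)=[z^p]F_U,\qquad U\text{ any chamber whose closure contains }p.$$
This does not depend on $U$, because $\Phi_v$ preserves the grading by $\langle m,v\rangle$ and fixes $z^m$ when $\langle m,v\rangle=0$. For a given $F$, only finitely many $c_p(F)$ are nonzero.

**Lemma 3.** *For $F\in\mathcal A$ and $Q\in U$ of irrational slope,*
$$F_U=\sum_pc_p(F)\,L_Q(p). \tag{7}$$
*The map $c=(c_p):\mathcal A\to\bigoplus_{p\in M}S$ is bijective.*

*Proof.* We compare coefficients of $z^m$. For $m=0$ both sides give $c_0(F)$. For $m\ne0$, walk from $Q$ in the direction $m$.

If we meet no wall, then $m\in\overline U$, so $[z^m]F_U=c_m(F)$. Otherwise we first meet a wall through some $v$, with a chamber $U'$ behind it. Then
$$[z^m]F_U=\sum_{m'\in m+\mathbb Zv}[z^m]\Phi_v^{\pm1}(z^{m'})\cdot[z^{m'}]F_{U'},$$
where the sign is that of the crossing from $U'$ to $U$. Each $m'$ points into $U'$. Continue from the crossing point in the direction $m'$, and expand $[z^{m'}]F_{U'}$ in the same way.

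The pairing of the current position with the current direction is constant along the walk, equal to $\langle Q,m\rangle\ne0$. So the walk misses the origin and crosses walls transversally.

Each change of direction costs a factor in $\mathfrak a$, and a straight segment meets each wall at most once. So the expansion terminates. Each resulting walk ends by escaping in some direction $p$, and contributes $c_p(F)$ times the product of the coefficients collected on the way. Read backwards, these walks are exactly the broken lines of charge $p$ ending at $Q$ with exponent $m$. This proves (7), and hence that $c$ is injective.

Modulo $\mathfrak a$, every $\Phi_v$ multiplies each $z^p$ by a unit. So the family with $F_U=z^p$ maps to a unit times the $p$-th basis vector, modulo $\mathfrak a$. Since $\mathfrak a$ is nilpotent, $c$ is surjective. ∎

Let $(\vartheta_p)$ be the basis of $\mathcal A$ dual to $(c_p)$. Then $\vartheta_0=1$, and $(\vartheta_p)_U=L_Q(p)$ by (7). The structure constants of this basis are $c_p(\vartheta_{p_1}\vartheta_{p_2})$, which is the expression (3).

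Now let $d$ grow. We conclude that (3) is independent of $Q$, lies in $K$, and has $\vartheta_0$ as a unit. Moreover,
$$\sum_pC_{p_1p_2}^pC_{pp_3}^s=\sum_pC_{p_2p_3}^pC_{p_1p}^s, \tag{8}$$
$$L_Q(p_1)L_Q(p_2)=\sum_pC_{p_1p_2}^pL_Q(p),\qquad [z^{s}]L_Q(p)=\delta_{sp}\ \text{ for $Q$ close to $s$}. \tag{9}$$
These identities hold separately for the coefficient of each $t^\beta$. By (6), each such coefficient is a finite sum. So no completion is involved in them any more.

## 5. Proof of (a) and (b)

### 5.1. Arbitrary pairs

Let $(Y,D)$ be any Looijenga pair. By [GHK, Proposition 1.3], some iterated corner blow-up $Y_1\to Y$ is obtained from a toric pair by successively blowing up smooth boundary points. Moving these points gives a log smooth projective family over an irreducible base, whose very general fibre $(Y',D')$ is standard.

The family identifies the curve classes, tropicalizations and invariants of $Y'$ and $Y_1$. By semicontinuity, a class effective on $Y'$ is effective on $Y_1$. So pushforward $\tau_*:H_2(Y')\to H_2(Y)$ sends effective classes into $P$. We mark objects on $Y'$ with a prime.

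Birational invariance [AW] gives $\tau_*G_v'=G_v$. The kernel of $\tau_*$ is spanned by the exceptional boundary curves, on which the intersection form is negative definite. Therefore
$$\tau_*\text{ is injective on classes with a given value of }w'. \tag{10}$$

All our expressions on $Y'$ are homogeneous. So $\tau_*$ matches broken lines, and the terms of (3), (8) and (9), one to one. Hence on $Y$ the constants lie in $K$, and (8) and (9) hold coefficientwise. The grading for $Y$ is a quotient of the grading for $Y'$, because $\tau^*D_i=\sum_kw_i(v_k')D_k'$.

For (a) it remains to prove finiteness modulo $I$ and finite generation.

### 5.2. Finiteness

We use a finite list of rational linear functions $\nu\ge0$ on $\sigma_P$. In the positive case, take only $\nu=0$. Otherwise take the defining functions of those facets of $\sigma_P$ that do not contain $D$. Let $J_\nu$ be the ideal spanned by the $t^\beta$ with $\nu(\beta)>0$. The list has two properties.

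**(i)** *There is a constant $\kappa$ such that every $t^\beta\notin I$ has $\nu(\beta)\le\kappa$ for some $\nu$ in the list.*

**(ii)** *The ideal $\prod_\nu J_\nu$ is nilpotent modulo $I$.*

Both are trivial in the positive case. Otherwise $t^{kD}\in I$ for some $k$. If $\beta\in P$ has $\nu(\beta)\ge k\nu(D)$ for all $\nu$ in the list, then $\beta-kD$ satisfies every facet inequality, so $t^\beta\in I$. Both properties follow.

Through $\tau_*$, regard each $\nu$ as a nef divisor class on $Y'$. Choose $W=\sum b_iD_i'$ with all $b_i\in\mathbb Z_{>0}$, such that $W\cdot D_i'>0$ whenever $\nu\cdot D_i'=0$. This is possible in both cases.

- In the positive case, start with $W$ on $Y$. At each corner blow-up, take a large multiple of its pullback minus the exceptional curve.
- Otherwise, number the components cyclically so that $\nu\cdot D_1'>0$, and take $b_1\gg b_2\gg\cdots>0$.

For large $k$, the class $H=k\nu+W$ is positive on every $D_i'$. It is positive on every other curve, since that curve meets $D'$ by (G). Also $H^2=k^2\nu^2+k\,\nu\cdot W+H\cdot W>0$. So $H$ is ample by Nakai's criterion.

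Put $\|p\|=\sum_i b_iw_i'(p)\in\mathbb N$. By (6), a term $t^{\beta'}\vartheta_p$ of $\vartheta_{p_1}\vartheta_{p_2}$ on $Y'$ satisfies
$$W\cdot\beta'+\|p\|=\|p_1\|+\|p_2\|. \tag{11}$$
If $\nu\cdot\beta'\le\kappa$, then $H\cdot\beta'$ is bounded. This leaves finitely many effective classes $\beta'$, and each determines $p$. By (i), the product is finite modulo $I$. It is associative by (8).

### 5.3. Finite generation

Let $A_0\subset A=A_I^q$ be the subalgebra generated by the $\vartheta_{v_i'}$. Any $p$ other than $0$ and the $v_i'$ is a sum $p_1+p_2$ of nonzero integral points in one cone of $Y'$.

On $Y'$, a broken line of class zero is straight and stays in one cone. So the class-zero part of $\vartheta_{p_1}\vartheta_{p_2}$ is $q^{\langle p_1,p_2\rangle/2}\vartheta_p$. Any other term $t^{\beta'}\vartheta_s$ either maps into $J_\nu A$, or has $W\cdot\beta'=H\cdot\beta'>0$. In the second case $\|s\|<\|p\|$ by (11).

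Induction on $\|p\|$ gives $A=A_0+J_\nu A$ for each $\nu$. Substituting these equalities into each other and using (ii) gives $A=A_0$. This proves (a).

### 5.4. The classical limit

At $\hbar=0$, formula (2) becomes
$$f_v=\exp\Big(\sum\ell\,N_{0,\beta}(\ell v)\,t^\beta z^{-\ell v}\Big).$$
This is the canonical diagram of [GHK, §3.1], with its invariants in logarithmic form as in [B1]. Formula (3) becomes the multiplication rule of [GHK, §§2.4 and 6.2]. Thus $A_I^\hbar/\hbar=A_I$.

Suppose first that $\sqrt I=\mathfrak m$. By (9), the maps $\vartheta_p\mapsto L_Q(p)$ are algebra homomorphisms from $A_I^\hbar$ to quantum tori, and they are jointly injective modulo $\hbar$. Modulo $\hbar$ they are the restrictions to the torus charts of $\operatorname{Spec}A_I$. On these charts the Poisson structure is $\{z^m,z^{m'}\}=\langle m,m'\rangle z^{m+m'}$, while
$$[z^m,z^{m'}]\equiv\mathbf i\hbar\langle m,m'\rangle z^{m+m'}\pmod{\hbar^2}.$$
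The commutator identity follows. For general $I$, apply this to each $I+\mathfrak m^k$ and use $\bigcap_k(I+\mathfrak m^k)=I$. This proves (b). ∎

## 6. Proof of (c)

By (a), $J$ has the stated property. Minimality is trivial in the positive case, so assume that $(Y,D)$ is not positive. We will prove:

> At $\hbar=0$, some $\vartheta_v^2$ has infinitely many nonzero terms $t^\beta\vartheta_p$ in which $\beta$ is a sum of components of $D$.

It follows that no compatible algebra structure, classical or quantum, exists modulo a monomial prime that does not contain $t^D$. A radical monomial ideal is the intersection of the monomial primes containing it. So any ideal with the property in (c) contains $t^D$, and hence contains $J$.

The pair $(Y',D')$ is not positive either, since a divisor $W$ on it would push forward to one on $Y$. By (6) and (10) we may therefore assume that $Y$ is standard.

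By Perron–Frobenius, the matrix $(D_i\cdot D_j)$ has an eigenvector with positive entries. Its eigenvalue is at most $0$, since the pair is not positive. Pairing with this eigenvector shows:

**(∗)** *If $Z$ is a nonnegative combination of the $D_i$ and all entries of $w(Z)$ are nonnegative, then $w(Z)=0$.*

*There is no cancellation.* Suppose that two broken lines have total class in the span of the $D_i$, and that one of them bends in $B$. Let $\gamma$ be the sum of the classes taken from the functions $f_v$. It is effective, lies in that span, and $w(\gamma)$ is nonnegative and nonzero.

Write $\gamma=Z-Z'$, with $Z$ and $Z'$ nonnegative combinations of disjoint sets of components. Then $Z\ne0$ and $w(Z)\ge0$, so $w(Z)=0$ by (∗). Since $D$ is connected, $Z$ involves every component. Hence $\gamma=Z$, contradicting $w(\gamma)\neq0$.

So at $\hbar=0$ the coefficients in question count pairs of straight lines, each with weight $1$.

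*There are infinitely many terms.* Unroll $B\setminus\{0\}$ into the plane using (1). This gives vectors $\tilde v_k$, $k\ge0$, lying over $v_{k\bmod r}$. Put $y_k=\langle\tilde v_0,\tilde v_k\rangle$, so that $y_0=0$ and $y_1=1$.

Suppose that $s\ge2$ is the first positive index with $y_s\le0$. Then (1) and (5) give
$$w\Big(\sum_{k=1}^{s-1}y_kD_k\Big)=w(v_0)-y_s\,w(v_{s-1})+y_{s-1}\,w(v_s),$$
which contradicts (∗). So all $\tilde v_k$ with $k\ge1$ lie in one open half-plane, and the cones between $\tilde v_0$ and $\tilde v_{kr}$ fill a convex sector.

From a point close to $\tilde v_0+\tilde v_{kr}$, draw the half-lines in the directions $\tilde v_0$ and $\tilde v_{kr}$. They stay in this sector, and they project to a pair of straight broken lines contributing to $\vartheta_{v_0}^2$. Together they cross $kr-1$ rays of the fan, so their class is a sum of at least $kr-1$ components of $D$. Letting $k\to\infty$ gives infinitely many classes. ∎
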